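\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Xd}{\check{\mathbb{X}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Iu}{\mathrm{I}_{\mathrm{u}}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\semi}{{\frac{\infty}{2}}}
\newcommand{\ex}{\mathrm{ext}}
\newcommand{\af}{\mathrm{aff}}
\newcommand{\Shv}{\mathsf{Shv}}
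\newcommand{\Ras}{\mathrm{Ras}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tFl}{\widetilde{\mathrm{Fl}}}
\newcommand{\oblv}{\mathrm{oblv}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Amplitude of parabolic Raskin functors]{The cohomological amplitude of parabolic Raskin functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riche and Situ attach to each pair $L\subset J$ of sets of simple reflections an $\infty$-category of semiinfinite sheaves with a perverse t-structure. They prove that one of the comparison functors between these $\infty$-categories is t-exact. We compute the exact cohomological amplitude of all these functors, in every characteristic of coefficients, and thereby determine which of them are t-exact. The same formula holds for sheaves with arbitrary level structure.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

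\section{Introduction}

\subsection{Semiinfinite sheaves and Raskin functors}

Let $G$ be a connected reductive group over an algebraically closed field $\F$, with a Borel subgroup $B$, a maximal torus $T\subset B$, and set of simple reflections $S$. A subset $J\subset S$ determines a parabolic subgroup $P_J=M_J\ltimes U_J$, the set $\Phi_J^+$ of positive roots of $M_J$, and a parahoric subgroup $\I_J$ of the loop group $\sL G$. For $L\subset J$, let $\I_{L\subset J}\subset\sL M_J$ be the parahoric subgroup of type $L$, and set
\[
\I^\semi_{L\subset J}=\I_{L\subset J}\ltimes\sL U_J .
\]

Building on \cite{Ga,DL,ADR}, Riche and Situ \cite{RS} study the $\infty$-categories $\Shv(\I^\semi_{L\subset J}\backslash X)$. Here $X$ is a partial affine flag variety, the enhanced affine flag variety, or a Whittaker variant of these. Each of these $\infty$-categories has a perverse t-structure and a Raskin equivalence
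\[
\Ras_{L\subset J}:\Shv(\I^\semi_{L\subset J}\backslash X)\xrightarrow{\sim}\Shv(\I_L\backslash X).
\]
The target does not involve $J$. Given a second pair $L'\subset J'$ with $L'\subset L$, one therefore obtains a functor
\begin{equation}\label{eq:F}
\mathsf F=(\Ras_{L'\subset J'})^{-1}\circ\oblv\circ\Ras_{L\subset J}:
\Shv(\I^\semi_{L\subset J}\backslash X)\to\Shv(\I^\semi_{L'\subset J'}\backslash X),
\end{equation}
where $\oblv$ restricts the equivariance from $\I_L$ to $\I_{L'}$. The main theorem of that paper, \cite[Theorem~6.1]{RS}, says that $\mathsf F$ is t-exact when $L=J$ and $L'=J'=\varnothing$.

\subsection{The amplitude formula}

In this paper we treat all values of the four parameters. We say that an exact functor has \emph{amplitude $[p,q]$} if it sends objects in degrees $\leq0$ to objects in degrees $\leq q$, and objects in degrees $\geq0$ to objects in degrees $\geq p$. We say that its amplitude is \emph{exactly} $[p,q]$ if, in addition, each of the degrees $p$ and $q$ occurs in the image of some object of the heart. Set
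\begin{equation}\label{eq:ab}
a=\#\bigl(\Phi_J^+\smallsetminus(\Phi_L^+\cup\Phi_{J'}^+)\bigr),\qquad
b=\#\bigl(\Phi_{J'}^+\smallsetminus\Phi_J^+\bigr).
\end{equation}

\begin{thm}\label{thm:intro}
For all $L\subset J\subset S$ and $L'\subset J'\subset S$ with $L'\subset L$, and all $X$ as above, the functor $\mathsf F$ has amplitude exactly $[-b,a]$.
\end{thm}

\begin{cor}\phantomsection\label{cor:intro}
\begin{enumerate}
\item The functor $\mathsf F$ is left t-exact if and only if $J'\subset J$. It is right t-exact if and only if each connected component of the Dynkin diagram of $J$ is contained in $L$ or in $J'$.
\item If $L'=J'=\varnothing$, then $\mathsf F$ has amplitude exactly $[0,\dim(P_J/P_L)]$.
\item The equivalence $\Ras_{L\subset J}$ has amplitude exactly $[-\dim(U_J),0]$.
\end{enumerate}
\end{cor}

The theorem of Riche and Situ is the case $L=J$ of (2). Once transported by the Raskin equivalences, the t-structures make sense for more general spaces $X$. We prove the same formula for $X=\sL G/\Gamma$, where $\Gamma$ is a subgroup of the Iwahori subgroup of arbitrarily deep level; see Theorem~\ref{thm:main}. In this generality there may be infinitely many orbits, so standard objects no longer suffice to describe the $\infty$-categories.

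\subsection{Relation to earlier work}

For $J=\varnothing$, the t-structure we consider on Iwahori-equivariant sheaves is the ``new'' t-structure of Frenkel--Gaitsgory \cite{FG}, studied further by Bezrukavnikov--Lin \cite{BL}. For $D$-modules, Frenkel and Gaitsgory show that it differs from the usual t-structure by at most $\dim(G/B)$ \cite[Proposition~2.3.1]{FG}. They also study its relation with the usual t-structure on the affine Grassmannian. For general coefficients and $J=\varnothing$, Achar--Dhillon--Riche \cite[\S7]{ADR} prove that the Raskin equivalences on the affine flag variety and the affine Grassmannian have bounded amplitude. In the parabolic setting, besides the theorem quoted above, it was known that $\mathsf F$ is right t-exact when $L=L'$ and $J\subset J'$ \cite[Corollary~5.7]{RS}.

The proof of \cite[Theorem~6.1]{RS} reduces to Iwahori--Whittaker sheaves, and then uses central sheaves and the Iwahori--Whittaker model of the Satake category. Our argument uses none of these tools. It starts from Guilhot's bound \cite[Theorem~2.4]{Gu1} on the degrees of the structure constants of an affine Hecke algebra, which refines a bound of Lusztig \cite{Lu}. Proposition~\ref{prop:cells} is a sheaf-theoretic form of Guilhot's bound. For $L=S$, a Hecke algebra counterpart of Proposition~\ref{prop:parabolic} appears in \cite[\S5]{Gu2}. We also borrow from \cite{AB,BL} the device of moving supports into a cone by means of a Wakimoto sheaf, and from \cite{MV} the use of fiber dimensions to control convolution.

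\subsection{Relation to representation theory}

Riche and Situ conjecture that, for $L=J$, semiinfinite sheaves on the enhanced affine flag variety describe a block of a modular parabolic category $\mathcal O$ for the Langlands dual group \cite[\S1.4]{RS}. We neither use nor prove this conjecture. The dual group is nevertheless visible in the objects which attain our bounds: Proposition~\ref{prop:kempf} may be seen as an analogue of Kempf's vanishing theorem.

\subsection{Contents}

Section~\ref{sec:W} contains the combinatorics of the affine Weyl group that we need. In Section~\ref{sec:conv} we bound the amplitude of convolution with a standard sheaf, first on Schubert cells and then on arbitrary complexes. In Section~\ref{sec:t} we define the t-structures for general $X$ and compare them with those of \cite{RS}. The main theorem is proved in Section~\ref{sec:main}.

\section{Affine Weyl group and directions}\label{sec:W}

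\subsection{Notation}

Our conventions are those of \cite[\S2]{RS}. Let $\Xd$ be the cocharacter lattice of $T$, let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $W$ be the Weyl group. For $J\subset S$ we set $\Phi_J=\Phi_J^+\sqcup-\Phi_J^+$, denote by $W_J\subset W$ the subgroup generated by $J$ and by $w_J$ its longest element, and put
\[
\Xd^0_J=\{\lambda\in\Xd\mid\langle\lambda,\alpha\rangle=0\text{ for all }\alpha\in\Phi_J\}.
\]
We call $\theta\in\Xd_J^0$ \emph{$J$-generic} if $\langle\theta,\alpha\rangle>0$ for all $\alpha\in\Phi^+\smallsetminus\Phi_J^+$. Such coweights exist, and they are dominant.

The group $W_\ex=W\ltimes\Xd$ acts linearly on the affine roots $\Phi_\af=\Phi+\Z\hbar$, fixing $\hbar$, by
\[
(t_\lambda w)(\alpha+n\hbar)=w(\alpha)+(n+\langle\lambda,w(\alpha)\rangle)\hbar .
\]
An affine root $\alpha+n\hbar$ is positive if $n>0$, or if $n=0$ and $\alpha\in\Phi^+$. We call $\alpha$ its \emph{direction}. Let $\ell$ be the length function and $S_\af$ the set of affine simple reflections. For $x\in W_\ex$ we set
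\[
N(x)=\{\beta\in\Phi_\af\mid\beta>0,\ x^{-1}(\beta)<0\}.
\]
Then $\ell(x)=\#N(x)$, and $N(xy)=N(x)\sqcup xN(y)$ whenever $\ell(xy)=\ell(x)+\ell(y)$.

\subsection{Directions of inversions}

Let $D(x)\subset\Phi$ be the set of directions of the elements of $N(x)$. Since $(t_\lambda w)^{-1}(\alpha+n\hbar)=w^{-1}(\alpha)+(n-\langle\lambda,\alpha\rangle)\hbar$, we have
\begin{equation}\label{eq:D}
D(t_\lambda w)\subset\{\alpha\mid\langle\lambda,\alpha\rangle\geq0\},\qquad
D(t_\lambda)\subset\{\alpha\mid\langle\lambda,\alpha\rangle>0\}.
\end{equation}

\begin{lem}\label{lem:D}
Let $x,y\in W_\ex$.
\begin{enumerate}
\item\label{it:D1} If $\alpha\in D(x)$, then $-\alpha\notin D(x)$.
\item\label{it:D2} If $\alpha,\gamma\in D(x)$ and $\langle\check\alpha,\gamma\rangle<0$, then $s_\alpha(\gamma)\in D(x)$.
\item\label{it:D3} If $\alpha\in D(x)\cap D(y)$, then $\#(D(y)\cap s_\alpha D(x))<\#(D(y)\cap D(x))$.
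\item\label{it:D4} If $L\subset S$ and $x$ is minimal in $W_Lx$, then $D(x)\cap\Phi_L^+=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a real linear form $f$ which is positive on all positive affine roots. Then $N(x)$ consists of the affine roots on which $f$ is positive and $f\circ x^{-1}$ is negative.

\eqref{it:D1} Two elements of $N(x)$ with opposite directions would add up to a multiple of $\hbar$. This is impossible, since $f$ and $f\circ x^{-1}$ agree on $\hbar$.

\eqref{it:D2} Let $\beta,\delta\in N(x)$ have directions $\alpha,\gamma$. Then $\delta-\langle\check\alpha,\gamma\rangle\beta$ is an affine root of direction $s_\alpha(\gamma)$. It is a positive combination of $\beta$ and $\delta$, so it belongs to $N(x)$.

\eqref{it:D3} We compare the two intersections on each orbit of $s_\alpha$ in $\Phi$. They agree on fixed points. Any other orbit has the form $\{\gamma,s_\alpha(\gamma)\}$ with $\langle\check\alpha,\gamma\rangle>0$. By \eqref{it:D2}, each of $D(x)$ and $D(y)$ meets it in $\varnothing$, in $\{\gamma\}$, or in the whole orbit. Hence replacing $D(x)$ by $s_\alpha D(x)$ cannot increase the contribution of this orbit. By \eqref{it:D1}, the contribution of $\{\alpha,-\alpha\}$ drops from $1$ to $0$.

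\eqref{it:D4} For $\alpha\in\Phi_L^+$ we have $x^{-1}(\alpha)>0$, so $x^{-1}(\alpha+n\hbar)>0$ for all $n\geq0$.
\end{proof}

For $x,y\in W_\ex$ we set
\[
c(y,x)=\#\bigl(D(y^{-1})\cap D(x)\bigr).
\]

\begin{lem}\label{lem:step}
Let $s\in S_\af$, and assume that $sx<x$. Then $c(ys,sx)\leq c(y,x)$. If moreover $ys<y$, then $c(y,sx)\leq c(y,x)-1$.
\end{lem}

\begin{proof}
Let $\alpha$ be the direction of the simple affine root attached to $s$. We have $D(x)=\{\alpha\}\cup s_\alpha D(sx)$. Hence $D(sx)\subset s_\alpha D(x)$, and the latter set does not contain $\alpha$ by Lemma~\ref{lem:D}\eqref{it:D1}. Whether $ys<y$ or $ys>y$, we have $D(sy^{-1})\subset\{\alpha\}\cup s_\alpha D(y^{-1})$. It follows that
\[
D(sy^{-1})\cap D(sx)\subset s_\alpha\bigl(D(y^{-1})\cap D(x)\bigr),
\]
which proves the first claim. If $ys<y$, then $\alpha\in D(y^{-1})$, and Lemma~\ref{lem:D}\eqref{it:D3} gives
\[
c(y,sx)\leq\#\bigl(D(y^{-1})\cap s_\alpha D(x)\bigr)<c(y,x).\qedhere
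\]
\end{proof}

\begin{lem}\label{lem:count}
Let $L\subset S$, and let $R\subset\Phi$ be a $W_L$-stable subset. Assume that $y$ is minimal in $yW_L$, that $x$ is minimal in $W_Lx$, and that $D(x)\subset R$. Then for all $w\in W_L$ we have
\[
c(yw,x)\leq\ell(w_L)-\ell(w)+\#\bigl((D(y^{-1})\cap R)\smallsetminus\Phi_L\bigr).
\]
\end{lem}

\begin{proof}
We have $D((yw)^{-1})=D(w^{-1})\cup w^{-1}D(y^{-1})$, with $D(w^{-1})\subset w^{-1}(-\Phi_L^+)$. Apply Lemma~\ref{lem:D}\eqref{it:D4} to $x$ and to $y^{-1}$. It shows that the elements of $D((yw)^{-1})\cap D(x)$ which lie in $\Phi_L$ belong to $w^{-1}(-\Phi_L^+)\cap(-\Phi_L^+)$. This set has $\ell(w_L)-\ell(w)$ elements. The remaining elements are sent by $w$ into $(D(y^{-1})\cap R)\smallsetminus\Phi_L$, since $R$ and $\Phi_L$ are $W_L$-stable.
\end{proof}

\section{Convolution with standard sheaves}\label{sec:conv}

\subsection{Setting}\label{ss:setting}

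We use the \'etale sheaf theory of \cite[\S3.1]{RS}. The coefficient field $\kk$ is a finite extension or an algebraic closure of $\F_r$ or $\mathbb Q_r$, for a prime $r$ invertible in $\F$. Let $\I=\I_\varnothing$ be the Iwahori subgroup and $\Iu$ its pro-unipotent radical. Let $\Fl=\sL G/\I$, with Schubert cells $\Fl_x=\I\dot x\I/\I$.

By a \emph{level subgroup} we mean the preimage $\Gamma\subset\I$ of a smooth closed subgroup of the image of $\I$ in some jet group $G(\F[z]/z^n)$. From now on $X$ is one of the following:
\begin{enumerate}
\item[(a)] $\Fl_K=\sL G/\I_K$, for a finitary subset $K\subset S_\af$;
\item[(b)] $\sL G/\Gamma$, for a level subgroup $\Gamma$;
\item[(c)] the Whittaker quotient $\sL G/(\Iu^A,\chi_A)$ of \cite[\S3.3]{RS}, for a finitary subset $A\subset S_\af$.
\end{enumerate}
In case (c) we assume that $\F$ has characteristic $p>0$ and that $\kk$ contains a nontrivial $p$-th root of unity. The spaces of \cite{RS} are those in (a) and (c), together with $\tFl=\sL G/\Iu$.

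We call \emph{constructible} the objects of the full subcategory $\Shv_{\mathrm{fg}}(\I_L\backslash X)$ of $\Shv(\I_L\backslash X)$, that is, of the usual equivariant constructible derived category. We often omit forgetful functors from the notation. For $\sF$ constructible, let $h(\sF)$ be the largest degree in which $\sF$ has nonzero perverse cohomology, with $h(0)=-\infty$. For $\tFl$ and in case (c), the perverse t-structure of \cite{RS} differs from the middle perversity by a uniform shift, which affects none of our statements.

In case (a) we can pull back to $\Fl$, and in case (c) we can forget to $\sL G/(\Iu\cap\Iu^A)$. These operations commute with convolution on the left and change $h$ by a constant. Inequalities between values of $h$ therefore need only be checked in case (b), for the middle perversity. There we have
\begin{equation}\label{eq:h}
h(\sF)=\max_i\bigl(i+\dim\operatorname{supp}\sH^i(\sF)\bigr),
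\end{equation}
where $\operatorname{supp}$ denotes the set of points with nonzero stalk.

\subsection{Standard, costandard and Wakimoto sheaves}

Let $\Delta_x$ and $\nabla_x$ be the $!$- and $*$-extensions of $\kk_{\Fl_x}[\ell(x)]$ to $\Fl$. We write $\star$ for convolution over $\I$. Thus $\Delta_x\star\sF$ and $\nabla_x\star\sF$ are the $!$- and $*$-pushforwards of $\kk[\ell(x)]\,\widetilde\boxtimes\,\sF$ under the action map
\[
m:\I\dot x\I\times^\I X\to X.
\]

We use the following standard facts; see \cite[Chapter~4]{AR}. If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_x\star\Delta_y\simeq\Delta_{xy}$ and $\nabla_x\star\nabla_y\simeq\nabla_{xy}$. The object $\Delta_x$ is invertible, with inverse $\nabla_{x^{-1}}$. The Wakimoto sheaves $(\sW_\lambda:\lambda\in\Xd)$ satisfy $\sW_\lambda\star\sW_\mu\simeq\sW_{\lambda+\mu}$, and for $\lambda$ dominant we have $\sW_\lambda=\Delta_{t_\lambda}$ and $\sW_{-\lambda}=\nabla_{t_{-\lambda}}$.

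\begin{lem}\label{lem:basic}
Let $L\subset S$, and let $\sF\in\Shv(\I_L\backslash X)$ be constructible.
\begin{enumerate}
\item\label{it:B1} For $x\in W_\ex$ we have $h(\nabla_x\star\sF)\leq h(\sF)$.
\item\label{it:B2} For $v\in W_L$ we have $\nabla_v\star\sF\simeq\sF[\ell(v)]$.
\item\label{it:B3} For $\lambda\in\Xd_L^0$, the object $\sW_\lambda\star\sF$ lifts to a constructible object of $\Shv(\I_L\backslash X)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $m$ is isomorphic to the projection $\Fl_x\times X\to X$, so it is affine. Hence \eqref{it:B1} follows from Artin's theorem \cite[Th\'eor\`eme~4.1.1]{BBDG}. In \eqref{it:B2}, equivariance identifies $\kk\,\widetilde\boxtimes\,\sF$ with $m^*\sF$, and $\Fl_v$ is an affine space.

For \eqref{it:B3} we may assume that $\lambda$ or $-\lambda$ is dominant. The element $t_\lambda$ commutes with $W_L$ and is minimal in $t_\lambda W_L$. Hence $\Fl_{t_\lambda}$ maps isomorphically onto $\I_L\dot t_\lambda\I_L/\I_L$. So $m$ identifies with the $\I_L$-equivariant map $\I_L\dot t_\lambda\I_L\times^{\I_L}X\to X$, which gives the lift.
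\end{proof}

\subsection{The case of Schubert cells}

\begin{prop}\label{prop:cells}
For all $x,y\in W_\ex$ we have $h(\Delta_y\star\Delta_x)\leq c(y,x)$.
\end{prop}

\begin{proof}
We argue by induction on $\ell(x)$. If $\ell(x)=0$, the convolution is $\Delta_{yx}$ and the claim is clear. Otherwise, choose $s\in S_\af$ with $sx<x$. If $ys>y$, then $\Delta_y\star\Delta_x\simeq\Delta_{ys}\star\Delta_{sx}$, and we conclude by Lemma~\ref{lem:step}.

Assume now that $ys<y$. The convolution map $\I\dot s\I\times^\I\Fl_s\to\overline{\Fl_s}$ has fiber $\mathbb A^1$ over the base point and fiber $\mathbb G_{\mathrm m}$ over the other points. So $\Delta_s\star\Delta_s$ is an iterated extension of $\Delta_e$, $\Delta_s$ and $\Delta_s[-1]$. Therefore $\Delta_y\star\Delta_x\simeq\Delta_{ys}\star\Delta_s\star\Delta_s\star\Delta_{sx}$ is an iterated extension of
\[
\Delta_{ys}\star\Delta_{sx},\qquad\Delta_y\star\Delta_{sx},\qquad\Delta_y\star\Delta_{sx}[-1].
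\]
By induction and Lemma~\ref{lem:step}, each of these objects lies in degrees $\leq c(y,x)$.
\end{proof}

Let $L\subset S$, and let $x$ be minimal in $W_Lx$. The $\I_L$-orbit $O_x=\bigsqcup_{w\in W_L}\Fl_{wx}$ has dimension $\ell(w_L)+\ell(x)$. We denote by $\Delta_x^L$ the $!$-extension of $\kk_{O_x}[\dim O_x]$ to $\Fl$.

\begin{prop}\label{prop:parabolic}
Under the assumptions of Lemma~\ref{lem:count}, we have
\[
h(\Delta_y\star\Delta^L_x)\leq\#\bigl((D(y^{-1})\cap R)\smallsetminus\Phi_L\bigr).
\]
\end{prop}

\begin{proof}
The object $\Delta_x^L$ is an iterated extension of the objects $\Delta_{wx}[\ell(w_L)-\ell(w)]$ with $w\in W_L$. By minimality of $x$ and $y$ we have $\Delta_y\star\Delta_{wx}\simeq\Delta_{yw}\star\Delta_x$. The claim now follows from Proposition~\ref{prop:cells} and Lemma~\ref{lem:count}.
\end{proof}

\subsection{The case of arbitrary complexes}

In this subsection we take $X=\sL G/\Gamma$, and denote by $\pi:X\to\Fl$ the projection.

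\begin{prop}\label{prop:general}
Let $L\subset S$, let $R\subset\Phi$ be $W_L$-stable, and let $y$ be minimal in $yW_L$. Let $\sG\in\Shv(\I_L\backslash X)$ be constructible. Assume that $D(x)\subset R$ for every $x\in W_\ex$ such that $\sG$ has a nonzero stalk on $\pi^{-1}(\Fl_x)$. Then
\[
h(\Delta_y\star\sG)\leq h(\sG)+\#\bigl((D(y^{-1})\cap R)\smallsetminus\Phi_L\bigr).
\]
\end{prop}

\begin{proof}
Set $d=\#((D(y^{-1})\cap R)\smallsetminus\Phi_L)$.

\emph{Step 1.} For a morphism $f:Y\to Y'$ of separated schemes of finite type, set
\[
e(f)=\dim(Y\times_{Y'}Y)=\max_{k\geq0}\bigl(2k+\dim\{u\in Y'\mid\dim f^{-1}(u)=k\}\bigr),
\]
where $\dim\varnothing=-\infty$. On a scheme of dimension $k$, the compactly supported cohomology of a constructible sheaf vanishes above degree $2k$, and that of the constant sheaf is nonzero in degree $2k$. By \eqref{eq:h} and base change, for any constructible sheaf $\sE$ on $Y$ we deduce that
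\begin{equation}\label{eq:defect}
h(f_!\sE)\leq e(f),\qquad h(f_!\kk_Y)=e(f).
\end{equation}

\emph{Step 2.} Let $x$ be minimal in $W_Lx$, with $D(x)\subset R$, and set $O=O_x$. Let $Z\subset\pi^{-1}(O)$ be a nonempty $\I_L$-stable locally closed subset. Consider the action maps
\[
m_O:Y_O=\I\dot y\I\times^\I O\to\Fl,\qquad m_Z:Y_Z=\I\dot y\I\times^\I Z\to X.
\]
We claim that
\begin{equation}\label{eq:eZ}
e(m_Z)\leq d+\ell(y)+\dim Z.
\end{equation}

We have $\Delta_y\star\Delta_x^L=(m_O)_!\kk[\ell(y)+\dim O]$. So Proposition~\ref{prop:parabolic} and the equality in \eqref{eq:defect} give
\[
e(m_O)\leq d+\ell(y)+\dim O.
\]
Since $\I_L$ acts transitively on $O$, all fibers of $Z\to O$ have dimension $\dim Z-\dim O$. Now consider the map
\[
Y_Z\times_XY_Z\to Y_O\times_{\Fl}Y_O
\]
induced by $\pi$. A point $([g,u],[g',u'])$ of its source satisfies $u'=(g')^{-1}gu$. Hence each fiber of this map embeds in a fiber of $Z\to O$. It follows that $e(m_Z)\leq e(m_O)+\dim Z-\dim O$, which proves \eqref{eq:eZ}.

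\emph{Step 3.} Filter $\sG$ by its ordinary cohomology sheaves. Then stratify the support of each of them by $\I_L$-stable locally closed subsets, each lying over a single orbit $O_x$. This writes $\sG$ as a finite iterated extension of objects $j_!\sE[-i]$, where $j:Z\hookrightarrow X$ is a subset of $\operatorname{supp}\sH^i(\sG)$ and $\sE=\sH^i(\sG)|_Z$.

By equivariance, each such $Z$ meets $\pi^{-1}(\Fl_x)$, where $x$ is the minimal representative of the orbit below $Z$. Thus $D(x)\subset R$, and Step~2 applies to $Z$. Moreover $i+\dim Z\leq h(\sG)$ by \eqref{eq:h}. Since $\Delta_y\star j_!\sE[-i]=(m_Z)_!(\kk\,\widetilde\boxtimes\,\sE)[\ell(y)-i]$, the inequalities \eqref{eq:defect} and \eqref{eq:eZ} give
\[
h(\Delta_y\star j_!\sE[-i])\leq e(m_Z)-\ell(y)+i\leq d+h(\sG).\qedhere
\]
\end{proof}

\section{Perverse t-structures}\label{sec:t}

\subsection{Definition}

Let $X$ be any of the spaces of \S\ref{ss:setting}. For $J\subset S$ and $\sF\in\Shv(\I\backslash X)$ constructible, we set
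\[
h_J(\sF)=\sup_{\lambda\in\Xd_J^0}h(\sW_\lambda\star\sF).
\]
By Lemma~\ref{lem:basic}\eqref{it:B1}, we have $h(\sW_\lambda\star\sF)\leq h(\sW_\mu\star\sF)$ whenever $\mu-\lambda$ is dominant. Hence, for any $J$-generic $\theta$,
\begin{equation}\label{eq:sup}
h_J(\sF)=\sup_{n\geq0}h(\sW_{n\theta}\star\sF).
\end{equation}
In particular $h_S=h$.

For $L\subset J$, let $\Shv(\I_L\backslash X)_J^{\leq0}$ be the subcategory generated under colimits and extensions by the constructible objects $\sF$ with $h_J(\sF)\leq0$. By \cite[Proposition~1.4.4.11]{HA} it is the nonpositive part of a t-structure, which we call the \emph{$J$-t-structure}.

\begin{lem}\label{lem:t}
Let $L\subset J\subset S$ and $n\in\Z$.
\begin{enumerate}
\item\label{it:T1} A constructible object $\sF$ lies in $\Shv(\I_L\backslash X)^{\leq n}_J$ if and only if $h_J(\sF)\leq n$.
\item\label{it:T2} For $\lambda\in\Xd^0_J$, the functor $\sW_\lambda\star(-)$ is t-exact for the $J$-t-structure on $\Shv(\I\backslash X)$.
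\item\label{it:T3} For the $J$-t-structures, an object of $\Shv(\I_L\backslash X)$ lies in degrees $\leq n$, resp.\ $\geq n$, if and only if its image in $\Shv(\I\backslash X)$ does.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:T1} We may take $n=0$, and only the ``only if'' part needs a proof. Fix $\lambda\in\Xd_J^0$, and let $\sG={}^{\mathrm p}\tau^{>0}(\sW_\lambda\star\sF)$. Consider the objects $\sF'$ such that $\Hom(\sW_\lambda\star\sF'[k],\sG)=0$ for all $k\geq0$. This class is stable under colimits and extensions and contains our generators, so it contains $\sF$. The truncation morphism $\sW_\lambda\star\sF\to\sG$ therefore vanishes, and $\sG=0$.

\eqref{it:T2} This autoequivalence and its inverse preserve constructibility and $h_J$.

\eqref{it:T3} The forgetful functor is conservative, so it suffices to show that it is t-exact. It is right t-exact by definition. For left t-exactness we show that its left adjoint $\Av_!$ is right t-exact.

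Let $\sF\in\Shv(\I\backslash X)$ be constructible. Then $\Av_!\sF$ is constructible, and its underlying $\I$-equivariant object is $\omega_{\I_L/\I}\star\sF$. This is an iterated extension of the objects $\nabla_v\star\sF[\ell(v)]$ with $v\in W_L$. If $\theta$ is $J$-generic and $k\geq0$, then $vt_{-k\theta}=t_{-k\theta}v$, and lengths add in both products. So $\nabla_v$ commutes with $\sW_{-k\theta}$, and hence with $\sW_{k\theta}$. By \eqref{eq:sup} and Lemma~\ref{lem:basic}\eqref{it:B1} we get $h_J(\nabla_v\star\sF)\leq h_J(\sF)$. Thus $h_J(\Av_!\sF)\leq h_J(\sF)$, as required.
\end{proof}

\subsection{Comparison with semiinfinite sheaves}

Assume that $X$ is one of the spaces of \cite{RS}. The nonpositive part of the perverse t-structure on $\Shv(\I^\semi_{L\subset J}\backslash X)$ is, by definition, generated under colimits and extensions by the standard objects. We use the following results of \cite{RS}, none of which depends on Theorem~6.1 there.
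\begin{itemize}
\item The equivalences $\Ras_{L\subset J}$ commute with the forgetful functors which shrink $L$ (Proposition~4.1).
\item These forgetful functors are conservative and t-exact for the perverse t-structures (Lemma~5.1 and its proof).
\item The functor $\Ras_{L\subset J}$ sends standard objects to constructible objects (Lemma~5.4).
\item If $\sF\in\Shv(\I\backslash X)$ is constructible, then $(\Ras_{\varnothing\subset J})^{-1}(\sF)$ lies in perverse degrees $\leq0$ if and only if $h_J(\sF)\leq0$ (Proposition~5.6).
\end{itemize}

\begin{lem}\label{lem:compare}
The equivalence $\Ras_{L\subset J}$ identifies the perverse t-structure on $\Shv(\I^\semi_{L\subset J}\backslash X)$ with the $J$-t-structure on $\Shv(\I_L\backslash X)$.
\end{lem}

\begin{proof}
By the first two facts, the last one extends to constructible objects of $\Shv(\I_L\backslash X)$, with $\Ras_{L\subset J}$ in place of $\Ras_{\varnothing\subset J}$. Together with the third fact, this shows that each of the two nonpositive parts contains the generators of the other.
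\end{proof}

\section{The amplitude theorem}\label{sec:main}

\subsection{Statement}

Let $X$ be any of the spaces of \S\ref{ss:setting}. Fix $L\subset J\subset S$ and $L'\subset J'\subset S$ with $L'\subset L$, and define $a$ and $b$ by \eqref{eq:ab}.

\begin{thm}\label{thm:main}
Equip $\Shv(\I_L\backslash X)$ with the $J$-t-structure and $\Shv(\I_{L'}\backslash X)$ with the $J'$-t-structure. Then the functor
\[
\oblv:\Shv(\I_L\backslash X)\to\Shv(\I_{L'}\backslash X)
\]
has amplitude exactly $[-b,a]$. Both ends are attained on constructible objects of the heart.
\end{thm}

By Lemma~\ref{lem:t}\eqref{it:T3} we may assume that $L'=\varnothing$, and we do so in the proof.

\subsection{Proof of the bounds}

\begin{prop}\label{prop:key}
If $\sF\in\Shv(\I_L\backslash X)$ is constructible, then
\[
h_{J'}(\sF)\leq h_J(\sF)+a.
\]
\end{prop}

\begin{proof}
As explained in \S\ref{ss:setting}, we may assume that $X=\sL G/\Gamma$. Fix a $J$-generic coweight $\theta$, and set
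\[
R=\{\alpha\in\Phi\mid\langle\theta,\alpha\rangle\geq0\}=\Phi^+\cup\Phi_J .
\]
This set is $W_L$-stable.

Choose a finite subset $\Sigma\subset W_\ex$, closed downwards in the Bruhat order, such that $\sF$ is supported over $\bigcup_{u\in\Sigma}\Fl_u$. For any $y$ and $u$, the set $\I\dot y\I\dot u\I/\I$ is contained in $\bigcup_{v\leq u}\Fl_{yv}$. Hence, for $n\geq0$, the object
\[
\sG=\sW_{n\theta}\star\sF=\Delta_{t_{n\theta}}\star\sF
\]
has nonzero stalks only over cells $\Fl_x$ with $x\in t_{n\theta}\Sigma$. By \eqref{eq:D}, we can choose $n$ so large that $D(x)\subset R$ for all these $x$. The object $\sG$ is $\I_L$-equivariant by Lemma~\ref{lem:basic}\eqref{it:B3}, and $h(\sG)\leq h_J(\sF)$.

Now let $\lambda\in\Xd^0_{J'}$ be dominant, so that $t_\lambda$ is minimal in $t_\lambda W_L$. By \eqref{eq:D} we have $D(t_{-\lambda})\subset-(\Phi^+\smallsetminus\Phi^+_{J'})$, and therefore
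\[
(D(t_{-\lambda})\cap R)\smallsetminus\Phi_L\subset-\bigl(\Phi_J^+\smallsetminus(\Phi_L^+\cup\Phi_{J'}^+)\bigr).
\]
Proposition~\ref{prop:general}, applied with $y=t_\lambda$, gives $h(\sW_\lambda\star\sG)\leq h(\sG)+a$. Using Lemma~\ref{lem:basic}\eqref{it:B1}, we obtain
\[
h(\sW_\lambda\star\sF)=h(\nabla_{t_{-n\theta}}\star\sW_\lambda\star\sG)\leq h(\sW_\lambda\star\sG)\leq h_J(\sF)+a .
\]
The claim follows from \eqref{eq:sup}, applied to $J'$.
\end{proof}

\begin{cor}\label{cor:bounds}
The functor in Theorem~\ref{thm:main} has amplitude $[-b,a]$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:key}, it sends the generators of $\Shv(\I_L\backslash X)^{\leq0}_J$ into $\Shv(\I\backslash X)_{J'}^{\leq a}$. Since it is continuous and exact, this proves the upper bound.

We apply this upper bound with $(\varnothing,J',J)$ in place of $(L,J,J')$, and obtain
\[
\Shv(\I\backslash X)_{J'}^{\leq0}\subset\Shv(\I\backslash X)_J^{\leq b}.
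\]
Passing to right orthogonals gives $\Shv(\I\backslash X)_J^{\geq0}\subset\Shv(\I\backslash X)_{J'}^{\geq-b}$. By Lemma~\ref{lem:t}\eqref{it:T3}, this implies the lower bound.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:key} is not a formal property of loop group actions. For the trivial action on a point and $\lambda$ dominant, one has $\sW_\lambda\star\kk=\kk[-\ell(t_\lambda)]$. So in that case $h_S(\kk)=0$ and $h_\varnothing(\kk)=\infty$, unless $G$ is a torus.
\end{rmk}

\subsection{A vanishing result}

Fix a nonzero constructible perverse sheaf $\sP\in\Shv(\I_S\backslash X)$. Its existence is clear in cases (a) and (b). In case (c), by \cite[Lemma~3.4]{RS}, there is a nonzero standard object attached to any $x$ which is minimal in $Wx$ and maximal in $xW_A$. If $\nu\in\Xd$ is sufficiently antidominant, the longest element of $t_\nu W_A$ has these properties. We can then take for $\sP$ a nonzero perverse cohomology sheaf of this standard object.

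\begin{prop}\label{prop:kempf}
Let $J_1,J_2\subset S$, let $\mu$ be $J_1$-generic, and set $d=\#(\Phi_{J_2}^+\smallsetminus\Phi_{J_1}^+)$. Then $\sT=\sW_{-\mu}\star\sP$ is concentrated in degree $-d$ for the $J_2$-t-structure on $\Shv(\I\backslash X)$. In particular $h_{J_2}(\sT)=-d$.
\end{prop}

\begin{proof}
When $L=J=S$ we have $a=b=0$ for every $J'$. So Corollary~\ref{cor:bounds} shows that $\sP$ lies in the heart of both the $J_1$- and the $J_2$-t-structure on $\Shv(\I\backslash X)$. By Lemma~\ref{lem:t}\eqref{it:T2}, the object $\sT$ lies in the heart of the $J_1$-t-structure. Applying Corollary~\ref{cor:bounds} with $(L,J,J')=(\varnothing,J_1,J_2)$, we find that $\sT\in\Shv(\I\backslash X)_{J_2}^{\geq-d}$.

For the opposite inequality, write $t_{-\mu}=uv$ with $v\in W_{J_2}$ and $u$ minimal in $uW_{J_2}$. Then
\[
\ell(v)=\#\{\alpha\in\Phi^+_{J_2}\mid t_{-\mu}(\alpha)<0\}
=\#\{\alpha\in\Phi^+_{J_2}\mid\langle\mu,\alpha\rangle>0\}=d .
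\]
Let $\lambda\in\Xd^0_{J_2}$. The object $\sW_\lambda\star\sP$ is $\I_{J_2}$-equivariant by Lemma~\ref{lem:basic}\eqref{it:B3}, and $h(\sW_\lambda\star\sP)\leq0$ by Lemma~\ref{lem:t}\eqref{it:T1}. By Lemma~\ref{lem:basic}\eqref{it:B2} we have
\[
\sW_\lambda\star\sT\simeq\nabla_u\star\nabla_v\star\sW_\lambda\star\sP\simeq\nabla_u\star\sW_\lambda\star\sP[d].
\]
By Lemma~\ref{lem:basic}\eqref{it:B1}, this object lies in perverse degrees $\leq-d$. Hence $h_{J_2}(\sT)\leq-d$, which proves the first assertion. Since $\sT\neq0$, the second follows from Lemma~\ref{lem:t}\eqref{it:T1}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Corollary~\ref{cor:bounds}, it remains to attain the two ends.

For the lower end, let $\mu$ be $J$-generic. The object $\sW_{-\mu}\star\sP$ is nonzero, and it is $\I_L$-equivariant by Lemma~\ref{lem:basic}\eqref{it:B3}. By Proposition~\ref{prop:kempf} and Lemma~\ref{lem:t}\eqref{it:T3}, it lies in the heart of the $J$-t-structure and is concentrated in degree $-b$ for the $J'$-t-structure.

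For the upper end, let $\mu$ be $L$-generic and set $\sT=\sW_{-\mu}\star\sP$. Put
\[
d_1=\#(\Phi_J^+\smallsetminus\Phi_L^+),\qquad d_2=\#(\Phi^+_{J\cap J'}\smallsetminus\Phi_L^+).
\]
Since $\Phi^+_{J\cap J'}=\Phi_J^+\cap\Phi_{J'}^+$, we have $d_1-d_2=a$. Choose a $J$-generic $\theta$ and a $J'$-generic $\theta'$. Then $\theta+\theta'$ is $(J\cap J')$-generic. By Proposition~\ref{prop:kempf} and \eqref{eq:sup}, there exists $n\geq0$ such that
\[
h(\sW_{n(\theta+\theta')}\star\sT)=-d_2 .
\]

Consider the object $\sF=\sW_{n\theta}\star\sT[-d_1]$. It is $\I_L$-equivariant by Lemma~\ref{lem:basic}\eqref{it:B3}. It lies in the heart of the $J$-t-structure by Proposition~\ref{prop:kempf} and Lemma~\ref{lem:t}\eqref{it:T2}--\eqref{it:T3}. Moreover
\[
h_{J'}(\sF)\geq h(\sW_{n\theta'}\star\sF)=d_1-d_2=a .
\]
By Lemma~\ref{lem:t}\eqref{it:T1}, $\sF$ does not lie in degrees $\leq a-1$ for the $J'$-t-structure. As it lies in degrees $\leq a$, its cohomology in degree $a$ is nonzero.
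\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro}]
The theorem follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}.

We have $b=0$ if and only if $J'\subset J$. We have $a=0$ if and only if the support of each root in $\Phi_J^+$ is contained in $L$ or in $J'$. The support of a root is connected, and each connected component of $J$ is the support of its highest root. This proves (1). Part (2) is the case $L'=J'=\varnothing$ of the theorem. Part (3) is the case $L'=L$ and $J'=S$, for which $\I^\semi_{L\subset S}=\I_L$ and $\mathsf F=\Ras_{L\subset J}$.
\end{proof}

\end{document}
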